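\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=158mm, totalheight=245mm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{main-theorem}{Theorem}
\newtheorem{defi}[main-theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{exam}[lemma]{Example}
\newtheorem{rema}[lemma]{Remark}

\title{\Large Many Fatou Components along One Continuum\\ and the Lakes of Wada}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
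A set is \emph{shared} by several domains if it lies on the boundary of each of them. If the Julia set of a rational function is a locally connected continuum, three Fatou components share at most two points. It is an old open problem whether three Fatou components can have the same boundary, like the lakes of Wada. It seems to have been unknown even whether they can share a non-degenerate continuum. We settle this last question: for every $N\ge3$ there is a rational function of degree $2N$ with $N$ distinct Fatou components that share a non-degenerate continuum. The main step is to find a polynomial $z^N+c$ for which the impressions of $N$ distinct external rays have such a continuum in common. Finally, we show that the points shared by three Fatou components of any rational function lie in at most two atoms of the Peano model of its Julia set.
\end{abstract}

{\footnotesize \tableofcontents}

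\section{Introduction and the Main Theorems}

Throughout, $f$ is a rational function of degree at least two and $J(f)$ is its Julia set. We say that domains $U_1,\ldots,U_N\subset\hC$ \emph{share} a set $T$ if $T\subset\partial U_1\cap\cdots\cap\partial U_N$. Two disjoint domains easily share a curve. Three disjoint Jordan domains share at most two points, since the graph $K_{3,3}$ is not planar. On the other hand, the classical lakes of Wada are three disjoint domains with one and the same boundary. The full basins of the attracting cycles of $f$ all have the boundary $J(f)$, but they are usually disconnected. The difficult questions concern their components.

In 1920 Fatou \cite{Fatou20} asked whether two Fatou components of $f$ can have the same boundary when $f$ has more than two of them. In particular, can Fatou components form lakes of Wada? The problem is tied to Makienko's conjecture on buried points, any counterexample to which has an indecomposable Julia set by Curry-Mayer-Meddaugh-Rogers \cite{CMMR09}. For transcendental entire functions, Mart\'i-Pete, Rempe and Waterman \cite{MRW25} constructed lakes of Wada by approximation theory. Their lakes are wandering domains, which rational functions do not have.

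For rational functions the following local form of the problem comes first:
\begin{center}
\fbox{\em Can three Fatou components of a rational function share a non-degenerate continuum?}
\end{center}
A negative answer would exclude lakes of Wada altogether. Julia sets that are connected but not locally connected are well known, for polynomials \cite{Milnor00a,Sorensen00,Levin11} and for other rational functions \cite{Roesch06}. However, we know of no earlier example in which three Fatou components were shown to share even three points. Our first main result answers the question in the affirmative, for any finite number of components.

\begin{Thm}[\bf Shared continua]\label{shared}
For every $N\ge3$ there is a rational function $f$ of degree $2N$ with $N$ distinct Fatou components that share a non-degenerate continuum. Moreover, every open set meeting $J(f)$ contains a non-degenerate continuum shared by $N$ distinct Fatou components.
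\end{Thm}

Three comments on Theorem \ref{shared} are in order.

Firstly, the shared continuum is only a part of the boundary of each component. So Theorem \ref{shared} does not answer Fatou's question, nor does it decide Makienko's conjecture. It does show that lakes of Wada can not be excluded by a bound on the number of components along a continuum.

Secondly, the Julia set of our example is disconnected. The function $f$ is obtained from a polynomial by a quasiconformal surgery in the basin of infinity. This surgery follows Shishikura \cite{Shishikura87} and imitates the singular perturbations of McMullen \cite{McMullen88}.

Lastly, the topological phenomenon behind Theorem \ref{shared} already occurs for polynomials, with prime ends in the place of components. Write $\Imp(t)$ for the impression of the external ray of angle $t$.

\begin{Thm}[\bf Shared impressions]\label{impressions}
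For every $N\ge2$ there exist $c\in\bbC$ and $\theta\in(0,1)$ such that $q(z)=z^N+c$ has a connected Julia set, all its cycles in $\bbC$ are repelling, and
\[
T=\bigcap_{j=0}^{N-1}\Imp\left(\frac{\theta+j}{N}\right)
\]
is a non-degenerate continuum. Moreover, the landing point $b$ of the ray of angle $0$ does not belong to $\{c\}\cup\Imp(\theta)$.
\end{Thm}

The parameter $c$ is the limit of a rapidly converging cascade of satellite bifurcations. This idea is due to Douady and Hubbard, who used it to destroy local connectivity; see \cite{Milnor00a}. The closest earlier result is by S{\o}rensen \cite{Sorensen00}, who obtained in this way quadratic polynomials with a ray accumulating at two symmetric points. The case $N=2$ of Theorem \ref{impressions} is essentially his. That case is compatible with the naive picture in which $T$ has two sides, with one prime end on each. To go beyond two sides we make the cascade turn in the same direction at every step. The turning is recorded by the last digit of a periodic angle in base $N$, so no estimate on the shape of the rays is needed.

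Our last result locates the points shared by three components. By Loridant-Luo-Yang \cite{LLY19}, every planar compactum $K$ has a finest upper semi-continuous decomposition into continua such that the components of the quotient space are locally connected and form a null sequence. The quotient is the \emph{Peano model} of $K$ and the elements of the decomposition are the \emph{atoms} of $K$. The atoms of a locally connected continuum are its points.

\begin{Thm}\label{atoms}
The set of points shared by three distinct Fatou components of a rational function $f$ meets at most two atoms of $J(f)$. If the three components are periodic, each of these atoms has a finite forward orbit.
\end{Thm}

Thus a continuum as in Theorem \ref{shared} is always a single point of the Peano model. Besides Fatou's question, we leave open the following.

\begin{Qu}
Can three Fatou components share a non-degenerate continuum when $J(f)$ is connected? Can all three be periodic? Can infinitely many Fatou components share such a continuum?
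\end{Qu}

Section \ref{strategy} divides the proof of Theorem \ref{shared} into four steps and collects the known facts that we use. Sections \ref{sec-digit} to \ref{sec-surgery} carry out these steps, and Theorem \ref{impressions} is obtained in Section \ref{sec-limit}. Section \ref{sec-atoms} proves Theorem \ref{atoms}. Section \ref{sec-example} contains an example and a remark.

\section{The Strategy to Prove Theorem A}\label{strategy}

Fix $N\ge2$ and put $\omega=e^{2\pi{\bf i}/N}$. Let $q_c(z)=z^N+c$ and let $\M$ be the set of parameters $c$ for which $J(q_c)$ is connected. For $c\in\M$ let $\Rc_c(t)$ be the external ray of angle $t\in\mathbb{R}/\bbZ$. With $\sigma(t)=Nt$ we have
\begin{equation}\label{symmetry}
q_c(\Rc_c(t))=\Rc_c(\sigma t)\qquad\text{and}\qquad \omega\,\Rc_c(t)=\Rc_c(t+1/N).
\end{equation}
If a periodic ray lands at a point, then only finitely many rays land there and they all have the same period \cite[\S18]{Milnor06}. The polynomial $q_c$ has at most one non-repelling cycle in $\bbC$.

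We need the standard description of a hyperbolic component $H$ of $\M$ of period $p\ge2$. See \cite{DH84,Milnor00b} for $N=2$ and \cite{EMS16,Schleicher04} for all $N$.

\begin{itemize}
\item[(M1)] The boundary $\partial H$ is a Jordan curve. The multiplier of the attracting cycle extends continuously to $\overline{H}$ and maps $\partial H$ onto the unit circle as a covering of degree $N-1$. The point $a_H(c)$ of this cycle that lies in the same Fatou component as $c$ also extends continuously to $\overline{H}$.

\item[(M2)] The \emph{root} $r_H\in\partial H$ is the landing point of two parameter rays, whose angles $0<\theta_H^-<\theta_H^+<1$ have exact period $p$. They cut off an open \emph{wake} $W_H\supset\overline{H}\setminus\{r_H\}$. The parameter rays in $W_H$ are those with angles in $I_H=(\theta_H^-,\theta_H^+)$.

\item[(M3)] For $c\in(W_H\cap\M)\cup\{r_H\}$ the two rays $\Rc_c(\theta_H^\pm)$ land at a common periodic point $\beta_H(c)$. They cut off an open sector $S_H(c)$ containing the rays with angles in $I_H$. This sector contains $c$, and it contains no ray that lands on the orbit of $\beta_H(c)$.

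\item[(M4)] The point $\beta_H(c)$ is repelling for $c\in W_H\cap\M$, while $\beta_H(r_H)=a_H(r_H)$ is parabolic. The function $\beta_H$ is continuous on $W_H\cap\M$ and on $\overline{H}$. For $c\in H$ the point $\beta_H(c)$ lies on the boundary of the Fatou component containing $c$.

\item[(M5)] If the multiplier at $r\in\partial H$ is a primitive $m$-th root of unity with $m\ge2$, then $r\ne r_H$ and $r$ is the root of a hyperbolic component of period $mp$, called a \emph{satellite} of $H$.
\end{itemize}

\begin{defi}
The \emph{digit} of $H$ is the residue $d(H)\in\bbZ/N\bbZ$ for which $(\theta_H^-+d(H))/N$ is the periodic pre-image $\sigma^{p-1}\theta_H^-$ of $\theta_H^-$. The landing point of the ray with this angle is denoted by
\[
y_H(c)=q_c^{p-1}(\beta_H(c)).
\]
\end{defi}

In other words, $d(H)$ is the last digit of the period of $\theta_H^-$ in base $N$. The first step finds satellites that raise the digit by exactly one.

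\begin{main-theorem}\label{digit}
Every hyperbolic component $H$ of period at least two has satellites $H'$ with $d(H')=d(H)+1$ whose roots are arbitrarily close to $r_H$.
\end{main-theorem}

The second step repeats this choice so rapidly that the points $y_H$ hardly move.

\begin{main-theorem}\label{limit}
There exist hyperbolic components $H_1,H_2,\ldots$ of periods at least two, each a satellite of the previous one, and a parameter $c\in\M\cap\bigcap_nW_{H_n}$ with the following properties:
\begin{itemize}
\item[(1)] $d(H_{n+1})=d(H_n)+1$ for all $n$;
\item[(2)] the points $y_{H_n}(c)$ converge to a point $y\ne0$;
\item[(3)] all cycles of $q_c$ in $\bbC$ are repelling.
\end{itemize}
\end{main-theorem}

Theorem \ref{impressions} follows from Theorem \ref{limit} and the symmetry in (\ref{symmetry}). Its $N$ prime ends all belong to one domain, the basin of infinity. The third step distributes them among $N$ different domains, by moving the second critical value of $q_c$ from $\infty$ into the Julia set.

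\begin{main-theorem}\label{cover}
Let $q$, $c$ and $b$ be as in Theorem \ref{impressions}, let $\Omega=\hC\setminus J(q)$, and put
\[
R(w)=\frac{c-bw^N}{1-w^N}.
\]
Then $R^{-1}(\Omega)$ has $N$ components $\Omega_0,\ldots,\Omega_{N-1}$, each mapped conformally onto $\Omega$, and they share a non-degenerate continuum.
\end{main-theorem}

The fourth step inserts $R$ into the dynamics.

\begin{main-theorem}\label{surgery}
In the setting of Theorem \ref{cover} there is a rational function $f$ of degree $2N$ with the following property. For every open set $O$ meeting $J(f)$ there exist an embedding $e:R^{-1}(J(q))\rightarrow O\cap J(f)$ and distinct Fatou components $U_0,\ldots,U_{N-1}$ of $f$ such that $e(\partial\Omega_j)\subset\partial U_j$ for all $j$.
\end{main-theorem}

\begin{proof}[\bf Proof for Theorem A]
Theorem \ref{cover} gives a non-degenerate continuum $T'\subset\bigcap_j\partial\Omega_j$. Let $f$ be given by Theorem \ref{surgery}, and let $O$ be any open set meeting $J(f)$. Then $e(T')\subset O$ is a non-degenerate continuum shared by $U_0,\ldots,U_{N-1}$.
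\end{proof}

\section{Satellites on one side of the root raise the digit by one}\label{sec-digit}

This section proves Theorem \ref{digit}. The computation is a form of Douady's tuning algorithm \cite{Douady86} in degree $N$. We give the details, since everything depends on the exact value of the digit.

Fix $H$ of period $p\ge2$. Write $\theta^-=\theta_H^-$, $I=I_H$, $d=d(H)$ and $\tau=\sigma^p$. For $l\in\bbZ/N\bbZ$ let $Q_l=(I+l)/N$. These are the $N$ components of $\sigma^{-1}(I)$, in their cyclic order.

Let $c\in W_H\cap\M$ and $S=S_H(c)$. Let $\Gamma_c$ be the union of the closures of the rays $\Rc_c(\sigma^k\theta_H^\pm)$ with $k\ge0$. It is forward invariant, it contains $\partial S$, and by (M3) it is disjoint from $S$. For $0\le k\le p$ let $S_k$ be the component of $q_c^{-(p-k)}(S)$ that borders $\Rc_c(\sigma^k\theta^-)$ on the side of increasing angles. Then $S_p=S$. Every $S_k$ is simply connected and disjoint from $\Gamma_c$, and $q_c:S_{k-1}\rightarrow S_k$ is proper.

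\begin{lemma}\label{intervals}
We have $S_0\subset S$, and $S_k\cap S=\emptyset$ for $0<k<p$. The angles of the rays in $S_0$ form $N$ open intervals $I_0<I_1<\cdots<I_{N-1}$ in $I$, the first of which has left end point $\theta^-$. Moreover, $\sigma^{p-1}$ maps $I_i$ bijectively onto $Q_{d+i}$.
\end{lemma}

\begin{proof}
If $S_k$ meets $S$ then $S_k\subset S$, since $S_k$ is connected and avoids $\partial S$. This happens exactly when $\sigma^k\theta^-\in I\cup\{\theta^-\}$. By (M3) this means $\sigma^k\theta^-=\theta^-$, that is, $k\in\{0,p\}$.

In particular, $S_1,\ldots,S_{p-1}$ do not contain the critical value $c$. Hence $q_c^{p-1}:S_0\rightarrow S_{p-1}$ is conformal. Since $c\in S$, the set $q_c^{-1}(S)$ is connected, so it equals $S_{p-1}$. The rays in it are those with angles in $\bigcup_lQ_l$. Pulling back, we obtain $N$ intervals $I_i\subset I$ with $\sigma^{p-1}(I_i)=Q_{d+i}$. A conformal map preserves the cyclic order of the accesses to $\infty$, so $I_0,\ldots,I_{N-1}$ are in cyclic order. Finally, $Q_d$ begins at $\sigma^{p-1}\theta^-$, so $I_0$ begins at $\theta^-$.
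\end{proof}

Thus $\tau:I_i\rightarrow I$ is an increasing affine bijection of slope $N^p$. Its extension to $\overline{I_i}$ has a unique fixed point $\theta_i$, and $\theta_0=\theta^-$. For $t\in I_i$ we have
\begin{equation}\label{sign}
\tau(t)-t=(N^p-1)(t-\theta_i).
\end{equation}

\begin{lemma}\label{inside}
Let $r$ be the root of a satellite of $H$. The intervals $I_i$ are the same for all $c\in H\cup\{r\}$, and $a_H(c)\in S_0$ for all these $c$.
\end{lemma}

\begin{proof}
Let first $c\in H$, and let $B_c$ be the Fatou component containing $c$ and $a_H(c)$. It avoids $q_c^{-p}(\Gamma_c)$, which contains $\partial S\cup\partial S_0$. Hence $B_c\subset S$. The map $q_c^p$ is conformal near $\beta_H(c)$ and fixes both boundary rays of $S$. So $S$ and $S_0$ coincide near $\beta_H(c)$. By (M4) the component $B_c$ meets $S_0$, and thus $B_c\subset S_0$.

For every $c$ in the connected set $H\cup\{r\}$ the point $\beta_H(c)$ is repelling and the critical orbit lies in the Fatou set. Rays that land on a repelling cycle, or on a pre-image of it whose orbit avoids the critical point, move continuously together with their landing points \cite{DH84}. So the graph $q_c^{-p}(\Gamma_c)$ moves by an isotopy, and the $I_i$ do not change. The non-repelling periodic point $a_H(c)$ moves continuously and is never on this graph. Therefore it stays in $S_0$.
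\end{proof}

\begin{lemma}\label{index}
Let $H'$ be a satellite of $H$ with root $r$, and let $\Ac$ be the set of angles of the rays of $q_r$ that land at $a=a_H(r)$. Then $\theta_{H'}^\pm\in\Ac$, and there is an integer $k=k(H')$ with $1\le k\le N-1$ such that
\[
d(H')=d+k\qquad\text{and}\qquad \Ac\subset(I_{k-1}\cup I_k)\cap(\theta_{k-1},\theta_k).
\]
\end{lemma}

\begin{proof}
Write $\eta^\pm=\theta_{H'}^\pm$ and $l=d(H')$. Since $r\in W_H$, we have $\eta^\pm\in I$. The rays $\Rc_r(\eta^\pm)$ land at a point of the only parabolic cycle of $q_r$, which is the orbit of $a$. This point is in $\overline{S}$ and differs from $\beta_H(r)$, so it is in $S$. By Lemmas \ref{intervals} and \ref{inside}, the only point of the orbit of $a$ in $S$ is $a$ itself. Hence $\eta^\pm\in\Ac$.

The set $\Ac$ is finite and lies in $\bigcup_iI_i$. It is permuted by $\tau$ without fixed points, since all its angles have the period of $\eta^-$, which exceeds $p$. By (M3), applied to $H'$, it misses $(\eta^-,\eta^+)$.

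The set $\bbC\setminus S_{H'}(r)$ is simply connected and does not contain the critical value. So it carries a continuous branch of $q_r^{-1}$ that sends $a$ to $q_r^{p-1}(a)$. This branch sends every ray landing at $a$ to its periodic pre-image. In particular, it sends the angle $\eta^-$ to $(\eta^-+l)/N$. By continuity it sends $t$ to $(t+l)/N$ for all $t\in[\eta^+-1,\eta^-]$.

The periodic pre-image of $t\in\Ac$ is $\sigma^{p-1}(u)$, where $u\in\Ac$ and $\tau(u)=t$. We have just seen that it lies in $Q_l$ if $t\le\eta^-$, and in $Q_{l-1}$ if $t\ge\eta^+$. Choose $k\in\{0,\ldots,N-1\}$ with $l=d+k$. By Lemma \ref{intervals}, every $u\in\Ac$ satisfies
\begin{equation}\label{two}
u\in I_k\ \text{ if }\ \tau(u)\le\eta^-,\qquad\qquad u\in I_{k-1}\ \text{ if }\ \tau(u)\ge\eta^+,
\end{equation}
with indices modulo $N$. So $\Ac$ lies in $I_{k-1}\cup I_k$ and meets both intervals.

Take $u\in\Ac$ with $\tau(u)=\min\Ac$. Then $u\in I_k$ by (\ref{two}), and $\tau(u)<u$. By (\ref{sign}) we have $\tau(t)>t$ on all of $I_0$. Hence $k\ne0$. It follows that $\min\Ac\in I_{k-1}$ and $\max\Ac\in I_k$. Since $\tau$ increases $\min\Ac$ and decreases $\max\Ac$, Equation (\ref{sign}) gives $\theta_{k-1}<\min\Ac$ and $\max\Ac<\theta_k$.
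\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{digit}]
By (M1) and (M5) there are $N-1$ satellites $H'$ with distinct roots at which the multiplier of $H$ is $-1$. For such a satellite every angle in $\Ac$ has exact period two under $\tau$. Its orbit can not stay in one interval $I_i$, on which $\tau$ is increasing. So it alternates between $I_{k-1}$ and $I_k$, where $k=k(H')$. There is only one orbit with this itinerary, because the inverse branches of $\tau$ are contractions. Thus $k$ determines $\Ac=\{\theta_{H'}^-,\theta_{H'}^+\}$, and hence the root of $H'$. Consequently the $N-1$ values of $k$ are distinct. One of these satellites, say $H^*$, has $k(H^*)=1$. Its angle $\eta^*=\theta_{H^*}^-$ satisfies $\theta_0<\eta^*<\theta_1$.

Join $r_H$ to $r_{H^*}$ by a crosscut of $H$. Together with the parameter rays of angles $\theta_0$ and $\eta^*$, it divides the plane into two domains. Each of them contains one of the two arcs of $\partial H\setminus\{r_H,r_{H^*}\}$. Let $\alpha$ be the arc lying in the same domain as the parameter rays with angles in $(\theta_0,\eta^*)$. If a satellite $H'$ has its root on $\alpha$, then $\theta_0<\theta_{H'}^-<\eta^*<\theta_1$. Lemma \ref{index} then forces $k(H')=1$, that is, $d(H')=d(H)+1$. By (M1) and (M5) the roots of satellites are dense in $\alpha$, and $r_H$ is an end point of $\alpha$.
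\end{proof}

\section{A cascade whose impressions overlap}\label{sec-limit}

This section proves Theorem \ref{limit} and deduces Theorem \ref{impressions}.

\begin{proof}[\bf Proof for Theorem \ref{limit}]
Let $H$ have period $p\ge2$, and let $H'$ be a satellite of $H$ with root $r$. By Lemma \ref{index} we have $\beta_{H'}(r)=a_H(r)$, so $y_{H'}(r)=q_r^{p-1}(a_H(r))$. Hence (M1) and (M4) give
\begin{equation}\label{close}
y_{H'}(r)\rightarrow y_H(r_H)\quad\text{and}\quad y_H(r)\rightarrow y_H(r_H)\qquad\text{as }\ r=r_{H'}\rightarrow r_H.
\end{equation}

We choose inductively components $H_n$, with periods $p_n$ and roots $r_n$, and closed disks $D_n$ centered at $r_n$. Write $y_n=y_{H_n}(r_n)$. Let $H_1$ have period two and let $D_1$ have radius $1$. The point $y_1$ is parabolic, so it is not the critical point $0$. Put $\epsilon_n=4^{-n}|y_1|$.

Suppose that $H_n$ and $D_n$ are chosen. By Theorem \ref{digit} and (\ref{close}) there is a satellite $H_{n+1}$ of $H_n$ with $d(H_{n+1})=d(H_n)+1$ such that
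\[
r_{n+1}\in\Int D_n,\qquad |y_{n+1}-y_n|<\epsilon_n,\qquad |y_{H_n}(r_{n+1})-y_n|<\epsilon_n.
\]
At the parameter $r_{n+1}\in W_{H_n}$ the only non-repelling cycle in $\bbC$ has period $p_n$. So we may choose $D_{n+1}\subset D_n\cap W_{H_n}$, of radius at most $2^{-n}$, so small that for every $c\in D_{n+1}\cap\M$ the following hold: all cycles in $\bbC$ of period less than $p_n$ are repelling, and $|y_{H_n}(c)-y_n|<\epsilon_n$.

Let $c=\lim_nr_n$. It lies in $\M$ and in every $D_n$, hence in every $W_{H_n}$. Property (1) holds by construction, and (3) holds because $p_n\rightarrow\infty$. Since $\sum_n\epsilon_n=|y_1|/3$, the points $y_n$ converge to a point $y\ne0$. The points $y_{H_n}(c)$ have the same limit, which is (2).
\end{proof}

To pass from common points to a common continuum we use a classical fact of plane topology.

\begin{lemma}\label{unicoherent}
Let $J\subset\hC$ be a continuum whose complement is connected and dense. Then any finite intersection of sub-continua of $J$ is connected.
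\end{lemma}

\begin{proof}
It suffices to treat two sub-continua $X_1,X_2$. If $X_1\cap X_2$ were disconnected, then $X_1\cup X_2$ would separate $\hC$ by Janiszewski's theorem \cite[\S61]{Kuratowski68}. But $\hC\setminus(X_1\cup X_2)$ contains the dense connected set $\hC\setminus J$, so it is connected.
\end{proof}

\begin{proof}[\bf Proof for Theorem B]
Take $c$, $H_n$ and $y$ from Theorem \ref{limit}, and put $q=q_c$. By (3) and Sullivan's theorem, $q$ has no bounded Fatou component. So Lemma \ref{unicoherent} applies to $J(q)$.

Let $t_n=\theta_{H_n}^-$. Since the root of $H_{n+1}$ lies in $W_{H_n}$, we have $\overline{I_{H_{n+1}}}\subset I_{H_n}$. Thus $t_n$ increases to a limit $\theta\in I_{H_1}\subset(0,1)$. Fix $j\in\{0,\ldots,N-1\}$. By (\ref{symmetry}) and the definition of the digit,
\[
\Rc_c\left(\frac{t_n+j}{N}\right)\quad\text{lands at}\quad \omega^{\,j-d(H_n)}\,y_{H_n}(c).
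\]
By (1) the exponent $j-d(H_n)$ takes every value modulo $N$ infinitely often. By (2) each of the points $y,\omega y,\ldots,\omega^{N-1}y$ is therefore a limit of landing points of rays whose angles tend to $(\theta+j)/N$. So all these points lie in $\Imp((\theta+j)/N)$. As $j$ is arbitrary, they lie in $T$, and they are distinct because $y\ne0$. Impressions are sub-continua of $J(q)$. Hence $T$ is a non-degenerate continuum by Lemma \ref{unicoherent}.

Finally, $c$ and $\Imp(\theta)$ lie in the closure of $S_{H_1}(c)$, whereas $\Rc_c(0)$ lies outside this closure. If its landing point $b$ were in the closure, it would equal $\beta_{H_1}(c)$. This is impossible, since the rays landing at $\beta_{H_1}(c)$ have period at least two.
\end{proof}

\section{From $N$ prime ends to $N$ domains}\label{sec-cover}

\begin{proof}[\bf Proof for Theorem \ref{cover}]
The domain $\Omega$ is the basin of infinity of $q$ and is simply connected. Since $b\ne c$, the function $R$ has degree $N$ and is characterized by
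\[
\frac{R(w)-c}{R(w)-b}=w^N.
\]
Its critical values $c$ and $b$ lie in $J(q)$. So $R^{-1}(\Omega)$ has $N$ components, each mapped conformally onto $\Omega$. Multiplication by $\omega$ is transitive on every fiber of $R$, so it permutes these components cyclically.

The domain $\bbC\setminus\overline{\Rc_c(0)}$ is simply connected and omits $b$. Let $h$ be a holomorphic function on it with $h(z)^N=z-b$. On the open set $G=\bbC\setminus q^{-1}\big(\overline{\Rc_c(0)}\big)$ define
\[
\Theta(z)=\frac{z}{h(q(z))}.
\]
Then $\Theta^N=(q-c)/(q-b)$, so that $R\circ\Theta=q$. Moreover, $\Theta(\omega z)=\omega\Theta(z)$.

Let $V_j\subset G$ be the union of the rays with angles in $\left(\frac jN,\frac{j+1}N\right)$. It is connected and equals $\omega^jV_0$. Since $R(\Theta(V_0))=q(V_0)\subset\Omega$, the set $\Theta(V_0)$ lies in one component $\Omega_0$ of $R^{-1}(\Omega)$. The sets $\Omega_j=\omega^j\Omega_0$ are then the $N$ distinct components, and $\Theta(V_j)\subset\Omega_j$.

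We have $q(T)\subset\Imp(\theta)\subset J(q)\setminus\{b\}$, so $T\subset G$. Since $0<\theta<1$, we also have $T\subset\Imp((\theta+j)/N)\subset\overline{V_j}$ for every $j$. Hence the continuum $T'=\Theta(T)$ lies in every $\overline{\Omega_j}$. Its image $R(T')=q(T)$ is a non-degenerate subset of $J(q)$. Therefore $T'$ is non-degenerate and lies in every $\partial\Omega_j$.
\end{proof}

\section{A surgery in the basin of infinity}\label{sec-surgery}

This section proves Theorem \ref{surgery}. The surgery makes infinitely many holes in $\Omega$. The next lemma says that they do no harm.

\begin{lemma}\label{holes}
Let $G\subset\hC$ be a domain. Let $G^*$ be obtained from $G$ by removing a family of pairwise disjoint closed Jordan disks in $G$ that is locally finite in $G$. Then $G^*$ is a domain and $\partial G\subset\overline{G^*}$.
\end{lemma}

\begin{proof}
By local finiteness $G^*$ is open, and each disk is surrounded by a collar lying in $G^*$. A path in $G$ meets finitely many disks and can be diverted through their collars. So $G^*$ is connected. Let $x\in\partial G$, and let $z\in G$ be close to $x$. If $z\notin G^*$, the shortest arc from $z$ to $x$ meets the boundary of the disk containing $z$, and this boundary lies in $\overline{G^*}$. In both cases $\overline{G^*}$ has a point at least as close to $x$ as $z$ is.
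\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{surgery}]
Write $J=J(q)$. We first define a quasiregular map $g$.

Choose $\rho>0$ with $|q(z)|\ge4|z|$ for $|z|\ge\rho$, and let $B=\{z\in\hC:|z|>3\rho\}$. Choose a closed round disk $D\subset\{\rho<|z|<2\rho\}$ so small that $q$ is injective near $D$. Then $D$ is disjoint from $J\cup\overline{B}$, and both $E=q(D)$ and $q(B)$ lie in $B$. Let $\Delta\subset\Omega_0$ be the closed Jordan disk that $R$ maps onto $E$. Choose a M\"obius map $M$ that sends $\hC\setminus\Int D$ into $\Int\Delta$, and put
\[
D'=M^{-1}\big(\hC\setminus\Int\Delta\big)\subset\Int D,\qquad A=D\setminus\Int D'.
\]
Then $A$ is a closed annulus with analytic boundary. Set
\[
g=q\ \text{ on }\ \hC\setminus\Int D,\qquad\qquad g=R\circ M\ \text{ on }\ D'.
\]
The annulus $A$ lies in $D$ and in $M^{-1}(\Delta)$, and these disks are mapped conformally onto $E$ by $q$ and $R\circ M$, respectively. So $g$ maps each boundary curve of $A$ onto $\partial E$ by a diffeomorphism that respects the boundary orientations. There is a proper holomorphic map of degree two from $\Int A$ onto $\Int E$, and it extends to such diffeomorphisms of the boundary curves as well. Precomposing it with a suitable diffeomorphism of $A$, we extend $g$ to a quasiregular branched covering $A\rightarrow E$.

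Now $g:\hC\rightarrow\hC$ is quasiregular. A point of $J\setminus\{b,c\}$ has $N$ pre-images outside $D$, none in $A$, and $N$ in $D'$. So $g$ has degree $2N$. It is holomorphic off $A$, and every orbit meets $A$ at most once, since $g(A\cup B)\subset B$. Pull back the standard complex structure of $B$ by all iterates of $g$, and use the standard structure elsewhere. This gives a $g$-invariant structure of bounded dilatation. By the measurable Riemann mapping theorem there is a quasiconformal homeomorphism $\varphi$ such that $f=\varphi\circ g\circ\varphi^{-1}$ is rational; compare \cite[Lemma 1]{Shishikura87}. We use $\varphi$ to speak of the Fatou set and the Julia set of $g$.

Next we find $N$ Fatou components. The sets $q^{-n}(D)$ with $n\ge0$ are pairwise disjoint, since all forward images of $D$ lie in $B$. Each is a finite union of disjoint closed Jordan disks, since the orbit of $0$ stays in $J$. They form a locally finite family in $\Omega$. By Lemma \ref{holes},
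\[
\Omega^*=\Omega\setminus\bigcup_{n\ge0}q^{-n}(D)
\]
is a domain whose closure contains $J$. It contains $B$ and is forward invariant under $q$. So $g^n=q^n\rightarrow\infty$ on $\Omega^*$, and $\Omega^*$ lies in the Fatou set of $g$. The points of $J$ have bounded orbits and are limits of points of $\Omega^*$. So $J$ lies in the Julia set of $g$. The same holds for
\[
L=M^{-1}\big(R^{-1}(J)\big)\subset\Int D',
\]
because $g(L)=J$. The components of $\hC\setminus L$ are the domains $P_j=M^{-1}(\Omega_j)$. Put
\[
P_j^*=M^{-1}\Big(\big(\Omega_j\cap R^{-1}(\Omega^*)\big)\setminus\Delta\Big)\subset P_j\cap\Int D'.
\]
By Lemma \ref{holes}, $P_j^*$ is a domain whose closure contains $\partial P_j$. Since $g(P_j^*)\subset\Omega^*$, it lies in a Fatou component of $g$. This component avoids $L$, so it lies in $P_j$ and its boundary contains $\partial P_j$.

It remains to move this picture into a given open set $O$ that meets $J(f)$. The critical values of $g$ are $b$, $c$, $\infty$ and points of $E$. Their orbits stay in $J\cup B$. Hence all inverse branches of all iterates of $f$ are defined and univalent on $\varphi(\Int D)$. This domain meets $J(f)$, so the branches form a normal family whose limits, as the order of the iterate tends to infinity, are constant \cite[\S9.2]{Beardon91}. The backward orbit of a point of $\varphi(L)$ accumulates at every point of $J(f)$. So some branch $\psi$ maps $\varphi(L)$ into $O$.

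Let $\chi=\psi\circ\varphi$, an embedding of $\Int D$. Let $U_j$ be the Fatou component of $f$ containing $\chi(P_j^*)$. Then $\chi(\partial P_j)\subset\partial U_j$. For $j\ne0$ we have $\overline{P_j}\subset D'$, so $\chi(P_j)$ is a domain whose boundary lies in $J(f)$. It therefore contains $U_j$, and it is disjoint from $\chi(P_i^*)$ for all $i\ne j$. Hence $U_0,\ldots,U_{N-1}$ are distinct. The restriction $e$ of $\chi\circ M^{-1}$ to $R^{-1}(J)$ is the required embedding.
\end{proof}

\section{Three components meet in at most two atoms}\label{sec-atoms}

\begin{proof}[\bf Proof for Theorem C]
Let $U_1,U_2,U_3$ be distinct Fatou components and let $Z=\bigcap_i\partial U_i$ be non-empty. If a closed subset of the sphere separates two points, then so does one of its components \cite[\S57]{Kuratowski68}. So for $i\ne j$ some component of $J(f)$ separates $U_i$ from $U_j$. This component contains $Z$. It is therefore the same component $L$ for all three pairs. The $U_i$ lie in three distinct components $G_i$ of $\hC\setminus L$, and $Z\subset\bigcap_i\partial G_i$.

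Let $\pi$ be the projection of $J(f)$ onto its Peano model. As $\pi$ is monotone, $\pi(L)$ is a component of the model, hence a locally connected continuum. Suppose that $z_1,z_2,z_3\in Z$ have distinct images. Choose disjoint sub-continua of $\pi(L)$ that are neighborhoods of these images in $\pi(L)$. Their pre-images are disjoint continua $C_1,C_2,C_3\subset L$, and $C_k$ is a neighborhood of $z_k$ in $L$.

A short segment from a point of $G_i$ to $z_k$ first meets $L$ at a point of $C_k$. So for each $i$ there are three polygonal arcs $\gamma_{i1},\gamma_{i2},\gamma_{i3}$, disjoint apart from a common initial point, such that $\gamma_{ik}$ ends in $C_k$ and otherwise lies in $G_i$. Choose disjoint domains $O_k\supset C_k$ such that $O_k$ misses every $\gamma_{il}$ with $l\ne k$. Join the end points of $\gamma_{1k},\gamma_{2k},\gamma_{3k}$ by polygonal arcs in $O_k$. The result is a finite graph in the sphere that has $K_{3,3}$ as a minor. This is impossible, so $Z$ meets at most two atoms.

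If $f^p(U_i)=U_i$ for $i=1,2,3$, then $f^p(Z)\subset Z$. By Luo-Yang-Yao \cite[Theorem A]{LYY18}, a rational function maps every atom of its Julia set onto an atom. So $f^p$ maps the finite set of atoms that meet $Z$ into itself.
\end{proof}

\section{An Example and a Remark Related to Theorem B}\label{sec-example}

\begin{exam}
Let $N=3$, so that the function in Theorem \ref{shared} has degree six. Write angles in base three. The cascade may start from the component $H_1$ of period two with
\[
\theta_{H_1}^-=0.\overline{01}=\tfrac18,\qquad \theta_{H_1}^+=0.\overline{10}=\tfrac38,\qquad d(H_1)=1.
\]
The fixed points of Section \ref{sec-digit} are $\theta_0=0.\overline{01}$, $\theta_1=0.\overline{02}$ and $\theta_2=0.\overline{10}$. The satellite $H^*$ in the proof for Theorem \ref{digit} has the angles $0.\overline{0102}=\frac{11}{80}$ and $0.\overline{0201}=\frac{19}{80}$, so its digit is $2$. The component $H_2$ is chosen between $H^*$ and the root of $H_1$. Along the cascade the digits are $1,2,0,1,2,0,\ldots$
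\end{exam}

\begin{rema}
Properties (1) and (2) in Theorem \ref{limit} play different roles. Property (2) is the mechanism of Douady and Hubbard. By itself, it puts into each of the $N$ impressions at least one of the points $\omega^iy$, possibly a different one for each impression. Property (1) makes the landing points travel around the critical point, so that each impression contains all of them.
\end{rema}

\end{document}
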